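\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ovl}{\overline}
\newcommand{\wtl}{\widetilde}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
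\newtheorem{rem}[thm]{Remark}

\title{Homogeneous Spaces beyond the Homotopy Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $K$ be a finite extension of $\CC((t))(t')$ or of $\CC((t,t'))$. Such fields satisfy arithmetic duality theorems, and over them descent controls the existence of rational points on homogeneous spaces with connected stabilizers. We show that for general stabilizers the analogue of Colliot-Th\'el\`ene's conjecture is false. Over every such $K$ we construct a smooth compactification of a homogeneous space which has points in all discrete completions, has no Brauer-Manin, descent or \'etale homotopy obstruction, and has no zero-cycle of degree one. We obtain smooth cubic threefolds with the same properties, as well as unobstructed failures of weak approximation.

\tableofcontents

\section{Introduction}
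\subsection{The Local-Global Principle for Homogeneous Spaces - Overview}

Let $X$ be a smooth projective rationally connected variety over a number field. Colliot-Th\'el\`ene conjectured that the rational points of $X$ are dense in its Brauer-Manin set, and a parallel conjecture predicts when $X$ has a zero-cycle of degree one. Much of the evidence comes from compactifications of homogeneous spaces of connected linear groups. Sansuc (\cite{San81}) treated torsors and Borovoi (\cite{Bor96}) treated connected stabilizers. In 2020 Harpaz and Wittenberg (\cite{HW20}) proved the conjecture on zero-cycles for \textbf{arbitrary} stabilizers, and the conjecture on rational points for finite supersolvable ones. Demeio (\cite{Dem26}) has recently extended their descent method to solvable groups.

The same questions have been studied over \textbf{geometric global fields}, that is, finite extensions of
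$$ \CC((t))(t') \qquad \text{or} \qquad \CC((t,t')) = \mathrm{Frac}\,\CC[[t,t']]. $$
These fields have cohomological dimension $2$, a reciprocity law and a Poitou-Tate duality. After work of Colliot-Th\'el\`ene, Gille and Parimala (\cite{CGP04}), Sansuc's theorem on the existence of rational points was extended to them by Colliot-Th\'el\`ene and Harari (\cite{CTH15}) and by Izquierdo (\cite{Izq19}).

In 2021 Izquierdo and Lucchini Arteche (\cite{ILA21}) found a homogeneous space with toric stabilizer for which the Brauer-Manin obstruction is not sufficient. Their example is explained by descent under tori. Gambardella and Linh (\cite{GL26}) then showed that a weak form of toric descent is the only obstruction whenever the stabilizer is connected, and also when it is abelian and the semisimple part of the ambient group is simply connected.

This leaves open the general case. Does a smooth compactification of a homogeneous space have a rational point, or at least a zero-cycle of degree one, once it has local points which pass the cohomological tests? The question is most favourable to a positive answer if one asks for points at \textbf{all} discrete valuations. With this convention quadratic forms in three or more variables satisfy the local-global principle (\cite{COP02}, \cite{CPS12}), and the counterexamples of \cite{CPS16} among torsors under tori are accounted for by reciprocity laws.

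\subsection{Our Results}

We answer the question negatively. Let $\Omega$ be the set of all discrete valuations of rank one of $K$. In \S\ref{s:obstructions} we recall the three subsets
$$ X(K_\Omega)^{\Br},\quad X(K_\Omega)^{desc},\quad X(K_\Omega)^{h} \quad\subseteq\quad X(K_\Omega) = \prod_{w \in \Omega} X(K_w) $$
cut out by the Brauer group, by torsors under all linear groups, and by the \'etale homotopy type. Each of them contains $X(K)$.

\begin{thm}\label{t:main}
Let $K$ be a geometric global field and $p$ an odd prime. There is a homogeneous space $U$ of a connected linear $K$-group, with geometric stabilizer $(\ZZ/p)^5$, and a smooth projective compactification $X$ of $U$ such that
\begin{enumerate}
\item $X(K_w) \neq \emptyset$ for every $w \in \Omega$;
\item $X(K_\Omega)^{\Br} = X(K_\Omega)^{desc} = X(K_\Omega)^{h} = X(K_\Omega)$;
\item the degree of every closed point of $X$ is divisible by $p$.
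\end{enumerate}
\end{thm}

In particular the theorem of Harpaz and Wittenberg on zero-cycles fails over every geometric global field. The same phenomenon occurs for Fano hypersurfaces:

\begin{thm}\label{t:hyper}
For $K$ and $p$ as above there is a smooth hypersurface of degree $p$ in $\PP^{p+1}_K$ with the three properties of Theorem \ref{t:main}. When $K$ is $\CC((v))(u)$ or $\CC((u,v))$ and $p = 3$ one can take the cubic threefold
$$ x^2y + xy^2 + \frac{u}{v}\,x^3 + \frac{v^4}{u}\,y^3 = v z_0^3 + u z_1^3 + \frac{u^2}{v}\,z_2^3. $$
\end{thm}

The method also applies to weak approximation:

\begin{cor}[Theorem \ref{t:wa}]
Over every geometric global field there is a smooth compactification of a homogeneous space which has a rational point, satisfies property 2 of Theorem \ref{t:main}, and does not satisfy weak approximation.
\end{cor}

Finally, the example shows that neither hypothesis of \cite[Theorem A]{GL26} can be removed (Theorem \ref{t:sharp}). Our arguments use two-dimensional local rings, and they say nothing about the conjectures over number fields.

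The idea is the following. Over a number field a Brauer class is non-zero at finitely many places. Over $K$ the valuations at which it is non-zero fill out whole segments. Along such a segment we attach to the local points of $X$ an invariant in $\FF_p$, which is not the evaluation of any class in $\Br X$, and we show that for a global point it must be constant. The equations force different values at the two ends.

Homogeneous spaces defined by equations between cup products go back to Borovoi and Kunyavski\u{\i} (\cite{BK97}); see also \cite{Lin26}. Comparing completions along the components of a model through their crossing points is familiar from \cite{HHK15} and \cite{CPS16}. The shape of the hypersurfaces is related to Madore's cubic threefolds with non-trivial zero-cycles of degree zero (\cite{Mad08}).

In \S\ref{s:fields} we set up the valuations which will be used. In \S\ref{s:obstructions} we define the obstructions, and in \S\ref{s:auxiliary} we give a geometric criterion for all of them to vanish. Theorem \ref{t:main} is proved in \S\ref{s:homogeneous} and Theorem \ref{t:hyper} in \S\ref{s:hypersurfaces}. The remaining consequences are collected in \S\ref{s:applications}.

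\section{Geometric Global Fields}\label{s:fields}

Throughout, $K$ is a geometric global field, and $\Lambda$ is the ring $\CC[[t]]$ or $\CC[[t,t']]$ according to the type of $K$. We write $\Omega_0 \subseteq \Omega$ for the set of valuations which are not centered at the maximal ideal of $\Lambda$. These are the places used in \cite{CTH15}, \cite{Izq19} and \cite{GL26}.

We fix an odd prime $p$ and a primitive $p$-th root of unity $\zeta$. For non-zero elements $f,g$ of a field $E \supseteq \CC$, the symbol $(f,g) \in \Br E$ is the class of the algebra generated by $P,Q$ with $P^p = f$, $Q^p = g$ and $PQ = \zeta QP$. It is bimultiplicative and alternating. A non-zero symbol stays non-zero in every extension of degree prime to $p$. By a \textbf{factor} of an \'etale algebra we mean one of the fields of which it is the product.

\subsection{Local Coordinates}

\begin{lem}\label{l:small}
For every $w \in \Omega$ the residue field of $w$ has characteristic $0$ and cohomological dimension at most $1$. Moreover $K_w$ carries a henselian valuation, of rank one or two and of residue characteristic $0$, for which $t$ has positive value.
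\end{lem}
\begin{proof}
The units of $\Lambda$ form a divisible group, so $w$ vanishes on them. Every element of $\Lambda$ is a sum of two units, so $w \geq 0$ on $\Lambda$. Let $\mathfrak{p}$ be the center of $w$.

If $\mathfrak{p}$ is maximal then the residue field has transcendence degree at most $1$ over $\CC$ by Abhyankar's inequality, and we use $w$ itself. Otherwise $\Lambda/\mathfrak{p}$ has dimension one, and the residue field of $w$ is finite over its fraction field. It is thus a complete discretely valued field with residue field $\CC$, in which the image of $t$ is zero or has positive value. We compose $w$ with this valuation.
\end{proof}

\begin{lem}\label{l:coordinates}
There is a two-dimensional regular local ring $\mathcal{O}$ with fraction field $K$, residue field $\CC$ and regular parameters $u,v$ such that $t = \varepsilon v^k$ for some unit $\varepsilon$ and some $k \geq 1$.
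\end{lem}
\begin{proof}
Let $S$ be the integral closure in $K$ of $\CC[[t]][t']$, respectively of $\CC[[t,t']][t'/t]$. It is an excellent normal domain of dimension two, and $S/tS$ is the ring of an affine complex curve. Localize at a closed point of this curve at which both $S$ and the reduced curve are regular.
\end{proof}

For the two basic fields one can simply take $v = t$ and $u = t'$. In general we fix $\mathcal{O},u,v$, which gives an embedding
$$ K \subseteq \K = \CC((u,v)). $$
We put
\begin{equation}\label{e:ab}
a = u/v, \qquad b = t^p/a, \qquad A = (v,u) = (v,a) \in \Br K.
\end{equation}
For the valuation of Lemma \ref{l:small} the product $ab$ has positive value, and hence so does at least one of $a$ and $b$.

\subsection{Chains of Valuations}\label{ss:chains}

A \textbf{ray} is a pair $r = (m,n)$ of coprime non-negative integers. It defines a monomial valuation of $\K$, under which $u$ and $v$ have values $m$ and $n$. Let $\K_r$ be the completion.

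Two rays $r = (m,n)$ and $r' = (m',n')$ are \textbf{adjacent} if they form a basis of $\ZZ^2$. In this case there are Laurent monomials $s,s'$ in $u,v$ with
$$ u = s^m s'^{m'}, \qquad v = s^n s'^{n'}, $$
and $\CC[[u,v]] \subseteq \CC[[s,s']]$. Put
$$ F = \CC((s,s')), \qquad \Phi = \CC((s'))((s)), \qquad \Phi' = \CC((s))((s')). $$
We have $\K_r = \CC(s')((s))$ if $mn \neq 0$ and $\K_r = \Phi$ otherwise, and similarly for $r'$. So we get inclusions of extensions of $\K$
\begin{equation}\label{e:zigzag}
\K_r \subseteq \Phi \supseteq F \subseteq \Phi' \supseteq \K_{r'}.
\end{equation}
The class $A = \pm(s,s')$ is non-zero over all five fields.

Let $F_\infty$ be obtained from $F$ by adjoining all roots of $s$ and $s'$. Then $\Gal(F_\infty/F) \cong \widehat{\ZZ}^2$, and $F_\infty$ is linearly disjoint over $F$ from $\Phi$ and from $\Phi'$.

A \textbf{chain} is a sequence of rays from $(1,0)$ to $(0,1)$, ordered by slope, in which consecutive rays are adjacent. Every finite set of rays is contained in a chain.

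\begin{lem}\label{l:chain}
Let $M/\K$ be a finite Galois extension. Every finite set of rays is contained in a chain such that, for each pair of consecutive rays, $M$ embeds over $\K$ in $F_\infty$.
\end{lem}
\begin{proof}
The normalization of $\CC[[u,v]]$ in $M$ is \'etale away from some non-zero element $\Delta$. Take a chain which also contains the rays normal to the edges of the Newton polygon of $\Delta$. For consecutive rays, a single vertex of the polygon minimizes both linear forms. Hence $\Delta$ is a monomial times a unit in $\CC[[s,s']]$, and the claim follows from Abhyankar's lemma.
\end{proof}

Two rays will play the role of end points:
$$ r_a = (1,1), \qquad r_b = (pk+1,1). $$
For both of them $v$ is a uniformizer. At $r_a$ the element $a$ is a unit, the residue field is the rational function field $\CC(\bar a)$, and $b$ has positive value. At $r_b$ the same holds with $a$ and $b$ exchanged. At the rays strictly between them both $a$ and $b$ have positive value.

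\section{The Obstructions}\label{s:obstructions}

Let $X$ be a smooth projective geometrically connected $K$-variety and $\ovl{X} = X \otimes_K \ovl{K}$. We define each obstruction using all of $\Omega$. A family of local points which survives in this sense also survives with respect to any smaller set of valuations, such as $\Omega_0$.

\subsection{The Classical Obstructions}

Let $X(K_\Omega)^{\Br}$ be the set of families $(x_w)$ such that, for every $\alpha \in \Br X$, the family $(\alpha(x_w))$ comes from a single class in $\Br K$. This condition implies the orthogonality conditions of \cite{CTH15} and \cite{Izq19}, and any other reciprocity law satisfied by $\Br K$.

Let $X(K_\Omega)^{desc}$ be the set of families $(x_w)$ such that, for every linear algebraic $K$-group $H$ and every $H$-torsor $Y \to X$, the classes $[Y_{x_w}] \in H^1(K_w,H)$ come from a single class in $H^1(K,H)$. The group $H$ need not be connected.

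\subsection{The \'Etale Homotopy Obstruction}

For a field $E \supseteq K$, with absolute Galois group $\Gamma_E$, the profinite \'etale homotopy type of $X_E$ is fibred over $B\Gamma_E$, and the fibre is the profinite homotopy type of $\ovl{X}$. Let $X(hE)$ be the set of homotopy classes of sections, or equivalently of continuous homotopy fixed points (\cite{Qui11}). There is a map
$$ h : X(E) \lrar X(hE) $$
which is natural in $E$. Let $X(K_\Omega)^h$ be the set of families $(x_w)$ such that $(h(x_w))$ comes from $X(hK)$.

This is the obstruction introduced over number fields by Harpaz and Schlank (\cite{HS13}). Their set of homotopy fixed points is an inverse limit over finite approximations. It receives a natural map from the set used here, so our vanishing results hold for their version as well.

\section{An Auxiliary Theorem}\label{s:auxiliary}

\begin{define}
A smooth projective rationally connected $K$-variety $X$ is \textbf{$2$-split} if $\Br \ovl{X} = 0$ and the map $\Pic X \to \Pic \ovl{X}$ is surjective.
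\end{define}

A rationally connected complex variety is simply connected. So for such $X$ we have $\Pic \ovl{X} \cong \ZZ^n$ with trivial Galois action, and applying the Brauer group to \'etale covers gives nothing new.

\begin{thm}\label{t:aux}
If $X$ is $2$-split then
$$ X(K_\Omega)^{\Br} = X(K_\Omega)^{desc} = X(K_\Omega)^{h} = X(K_\Omega). $$
\end{thm}

We begin with the cohomology of tori.

\begin{lem}\label{l:tori}
Let $X$ be $2$-split and let $T$ be a $K$-torus with cocharacter lattice $T_*$. The map $H^2(K,T) \to H^2(X,T)$ is injective. It is bijective if $H^1(K,T_*) = 0$.
\end{lem}
\begin{proof}
We have $H^1(\ovl{X},T) = T_*^{\,n}$ and $H^2(\ovl{X},T) = 0$. The Hochschild-Serre spectral sequence gives an exact sequence
$$ H^1(X,T) \to H^0(K,T_*)^n \to H^2(K,T) \to H^2(X,T) \to H^1(K,T_*)^n. $$
The first map is onto, since line bundles on $X$ can be pushed forward along cocharacters defined over $K$.
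\end{proof}

For descent we need two known results. Let $E$ be $K$ or one of the fields $K_w$. Then $E$ has cohomological dimension at most $2$, index equals exponent over its finite extensions, and torsors under semisimple simply connected groups over them are trivial (see \cite[\S 1]{CGP04} and \cite{ILA21}; for $K_w$ use Lemma \ref{l:small}). Over such a field the following hold.

\begin{enumerate}
\item[(a)] A gerbe whose band is a connected linear group is neutral if its image in $H^2(E,T)$ vanishes, where $T$ is the maximal toric quotient of the band (\cite[Proposition 5.4]{CGP04}).
\item[(b)] Let $H$ be connected and reductive, and let $1 \to S \to H' \to H \to 1$ be a flasque resolution. Thus $S$ is a central flasque torus, and $H'$ is an extension of a quasi-trivial torus $T$ by a simply connected group. Such resolutions exist, and the connecting map is a bijection (\cite[Th\'eor\`eme 8.4]{CT08})
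$$ H^1(E,H) \lrar \Ker\left[H^2(E,S) \to H^2(E,T)\right]. $$
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:aux}]
By Lemma \ref{l:tori} for $\GG_m$ we have $\Br X = \Br K$, which settles the Brauer group.

\emph{Descent.} Let $Y \to X$ be a torsor under a linear group $H$. Since $\ovl{X}$ is simply connected, the induced $\pi_0(H)$-torsor comes from a torsor $\tau$ over $K$. The lifts of $\tau$ to $H$-torsors form a gerbe over $K$ with connected band, and $Y$ is an object of this gerbe over $X$. Its toric class therefore dies on $X$, and so vanishes by Lemma \ref{l:tori}. By (a) the torsor $\tau$ has a lift over $K$. After twisting by this lift $Y$ reduces to the identity component, so we may assume that $H$ is connected. Dividing by the unipotent radical does not change $H^1$ over fields of characteristic $0$, so we may also assume that $H$ is reductive.

Choose a flasque resolution of $H$. The torsor $Y$ defines a class in $H^2(X,S)$ whose image in $H^2(X,T)$ is zero. Since $S$ is flasque we have $H^1(K,S_*) = 0$. By Lemma \ref{l:tori} our class comes from an element of $H^2(K,S)$ which dies in $H^2(K,T)$. By (b) over $K$ this element is the image of some $\sigma \in H^1(K,H)$. By (b) over $K_w$, the fibre of $Y$ at any $K_w$-point has class $\sigma_{K_w}$.

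\emph{Homotopy.} Let $L_1,\dots,L_n$ be a basis of $\Pic X$, and identify $\ovl{K}$ with $\CC$ as an abstract field. The manifold $\ovl{X}(\CC)$ is simply connected, its second integral cohomology is $\Pic \ovl{X}$, and its third is torsion-free because $\Br \ovl{X} = 0$. By the Hurewicz theorem and the comparison theorem of \cite{AM69}, the \'etale homotopy groups $\pi_i$ of $\ovl{X}$ are finitely generated $\widehat{\ZZ}$-modules, $\pi_1 = 0$, and the classes $c_1(L_j)$ identify $\pi_2$ with $\widehat{\ZZ}(1)^n$.

Let $E$ be $K$ or $K_w$. The Chern classes are defined on $X_E$. Hence they identify the second Postnikov stage of the fibration over $B\Gamma_E$ with the twisted Eilenberg-MacLane fibration, whose sections are classified by $H^2(E,\widehat{\ZZ}(1))^n$.

Since $E$ has cohomological dimension at most $2$, the inverse system $H^2(E,\pi_i/m)$ has surjective transition maps, and so the continuous cohomology $H^j(E,\pi_i)$ vanishes for $j \geq 3$. For $i \geq 3$ it follows that the space of lifts of a section from stage $i-1$ to stage $i$ is non-empty and connected. In the tower of spaces of sections the maps are therefore bijective on $\pi_0$ and surjective on $\pi_1$ from the second stage on. Passing to the limit we get a bijection
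$$ X(hE) \lrar H^2(E,\widehat{\ZZ}(1))^n, \qquad \sigma \mapsto \left(\sigma^*c_1(L_j)\right)_j, $$
which is natural in $E$. A point $x \in X(K_w)$ is sent to $(c_1(x^*L_j))_j = 0$. Thus $h(x)$ is the restriction of the element of $X(hK)$ which corresponds to $0$.
\end{proof}

\section{Homogeneous Spaces}\label{s:homogeneous}

\subsection{Systems of Symbol Equations}

Consider a finite graph without loops or multiple edges, with vertex set $I$ and a set $\E$ of oriented edges. To each edge $e = (i,j)$ attach a central simple $K$-algebra $D_e$ of degree $p$. Let $U$ be the variety of tuples $(f_i,P_e,Q_e)$, where $f_i \in \GG_m$ and $P_e,Q_e \in D_e$ satisfy
$$ P_e^p = f_i, \qquad Q_e^p = f_j, \qquad P_eQ_e = \zeta Q_eP_e. $$
A pair $(P_e,Q_e)$ is the same as an isomorphism from the symbol algebra to $D_e$. So $U \to \GG_m^I$ is a torsor under $\prod_e \PGL_1(D_e)$. For a field $E \supseteq K$, a point $(f_i) \in (E^*)^I$ lifts to $U(E)$ exactly when
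$$ (f_i,f_j) = [D_e] \in \Br E \qquad \text{for all } e = (i,j) \in \E. $$

\begin{prop}\label{p:geometry}
\begin{enumerate}
\item $U$ is a homogeneous space of $G = \GG_m^I \times \prod_e \PGL_1(D_e)$ with geometric stabilizer $\mu_p^I$. It is also a homogeneous space of $\wtl{G} = \GG_m^I \times \prod_e \SL_1(D_e)$, and here the geometric stabilizer $N$ is a central extension of $\mu_p^I$ by $\mu_p^{\E}$.
\item $\Pic \ovl{U} = 0$, and $\ovl{K}[U]^*/\ovl{K}^*$ is freely generated by the $f_i$.
\item $U$ has a $2$-split smooth projective compactification.
\end{enumerate}
\end{prop}
\begin{proof}
An element $(\lambda_i,g_e)$ acts by
$$ f_i \mapsto \lambda_i^p f_i, \qquad P_e \mapsto \lambda_i\, g_eP_eg_e^{-1}, \qquad Q_e \mapsto \lambda_j\, g_eQ_eg_e^{-1}. $$
Statement 1 follows from the description of $U$ as a torsor over $\GG_m^I$.

To describe $N$, work over $\ovl{K}$ at a point where all $f_i = 1$. Since $p$ is odd, $P_e$ and $Q_e$ have determinant $1$. A generator of the $i$-th factor of $\mu_p^I$ lifts to an element $n_i \in N$ whose $e$-component is $Q_e^{\pm 1}$ if $e$ starts at $i$, is $P_e^{\pm 1}$ if $e$ ends at $i$, and is $1$ otherwise. So $[n_i,n_j]$ generates the $e$-th factor of $\mu_p^{\E}$ if an edge $e$ joins $i$ and $j$, and is trivial if there is no such edge. In particular $[N,N] = \mu_p^{\E}$.

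The restriction map from characters of $\wtl{G}$ to characters of $N$ is therefore the surjection $\ZZ^I \to (\ZZ/p)^I$. Its kernel is $\ovl{K}[U]^*/\ovl{K}^*$. Its cokernel is $\Pic \ovl{U}$, because $\wtl{G}$ has trivial geometric Picard group. This proves 2.

Let $U'$ be the complex variety obtained by taking every $D_e$ to be a matrix algebra. Choose a smooth projective compactification of $U'$ which is equivariant under $\PGL_p^{\E}$, with a linearized ample line bundle. Twisting it by the torsor which defines the algebras $D_e$ gives a smooth projective compactification $X$ of $U$. It is geometrically unirational. By 2 the group $\Pic \ovl{X}$ is generated by the boundary components. Each of these is stable under the connected group $\PGL_p^{\E}$, and so descends to $X$. Hence $\Pic X \to \Pic \ovl{X}$ is onto.

It remains to show that $\Br \ovl{X} = 0$. Let $V$ be a faithful representation of $N$ over $\ovl{K}$. The variety $(\wtl{G} \times V)/N$ is a vector bundle over $\ovl{U}$, and it is generically a torsor over $V/N$ under the special rational group $\GG_m^I \times \SL_p^{\E}$. Thus $\ovl{X}$ is stably birational to $V/N$. By Bogomolov's formula (\cite{Bog87}), $\Br \ovl{X}$ is the group of classes in $H^2(N,\QQ/\ZZ)$ which vanish on every abelian subgroup.

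Let $\wtl{N}$ be the central extension given by such a class. Lifts of commuting elements of $N$ commute, so the preimage of $\mu_p^{\E}$ is central in $\wtl{N}$. The commutator of $\wtl{N}$ is then a bimultiplicative function on $\mu_p^I \times \mu_p^I$. It follows that $[\wtl{N},\wtl{N}]$ is generated by one central element of order dividing $p$ for each edge. As it surjects onto $\mu_p^{\E}$, it meets $\QQ/\ZZ$ trivially. So the divisible group $\QQ/\ZZ$ injects into the abelianization of $\wtl{N}$, where it is a direct summand, and the extension splits.
\end{proof}

\subsection{An Invariant along Chains}

In this subsection $u,v$ can be any regular parameters of $\CC[[u,v]]$, and $A = (v,u)$. We study the system
\begin{equation}\label{e:square}
(x_1,y_1) = 0, \qquad (x_2,y_2) = 0, \qquad (x_1,y_2) = A, \qquad (x_2,y_1) = -A.
\end{equation}
It has the two solutions
\begin{equation}\label{e:solutions}
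(x_1,x_2,y_1,y_2) = (v,u,v,u) \qquad \text{and} \qquad (v,u^{-1},v^{-1},u).
\end{equation}
In the first one $y_i = x_i$ and in the second one $y_i = x_i^{-1}$. Wherever $A$ is non-zero, every local solution has a similar form:

\begin{lem}\label{l:rigid}
Let $E$ be a finite extension of $\K_r$ over which $A \neq 0$, and let $x_i,y_i \in E^*$ satisfy \eqref{e:square}. Then there is $\rho \in \FF_p^*$ such that $y_i = x_i^\rho$ in $E^*/E^{*p}$ for $i = 1,2$.
\end{lem}
\begin{proof}
Let $\kappa$ be the residue field and write $W = \kappa^*/\kappa^{*p}$ additively. A uniformizer identifies $E^*/E^{*p}$ with $\FF_p \oplus W$. Let $(m_i,\xi_i)$ and $(n_i,\eta_i)$ be the classes of $x_i$ and $y_i$. Since $\Br \kappa = 0$, the residue $\alpha \in W$ of $A$ is non-zero. Taking residues in \eqref{e:square} gives
\begin{equation}\label{e:residues}
m_i\eta_j - n_j\xi_i = J_{ij}\,\alpha, \qquad J = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}.
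\end{equation}
Apply a linear form on $W$ which sends $\alpha$ to $1$. Since $J$ has rank $2$, both vectors $m = (m_1,m_2)$ and $n = (n_1,n_2)$ are non-zero. Multiply \eqref{e:residues} by the row $(m_2,-m_1)$ on the left and by the column $(n_2,-n_1)$ on the right. This gives $m_1n_2 - m_2n_1 = 0$, so $n = \rho m$ with $\rho \neq 0$.

Put $\delta_j = \eta_j - \rho\xi_j$. Adding the equations with indices $(i,j)$ and $(j,i)$ gives
$$ m_i\delta_j + m_j\delta_i = 0. $$
Choose $i$ with $m_i \neq 0$. As $p$ is odd, the case $j = i$ gives $\delta_i = 0$, and then the other value of $j$ gives $\delta_j = 0$.
\end{proof}

Now let $L/\K$ be a finite extension and let $x_i,y_i \in L^*$ satisfy \eqref{e:square}. For a field $\Psi \supseteq \K$, call a factor $E$ of $L \otimes_{\K} \Psi$ \textbf{diagonal} if both $y_1/x_1$ and $y_2/x_2$ are $p$-th powers in $E$. Define
$$ d(\Psi) = \sum_{E \text{ diagonal}} [E:\Psi] \ \in \FF_p. $$

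\begin{prop}\label{p:constant}
The value $d(\K_r)$ is the same for all rays $r$.
\end{prop}
\begin{proof}
Let $M/\K$ be a finite Galois extension containing $L$ and the $p$-th roots of the $x_i$ and $y_i$. By Lemma \ref{l:chain} it is enough to compare adjacent rays $r,r'$ for which $M$ embeds in $F_\infty$. We show that $d$ is constant along \eqref{e:zigzag}. By symmetry we need only treat the first two inclusions.

Every factor $E$ of $L \otimes F$ embeds in $F_\infty$, and the $p$-th roots of the $y_i/x_i$ lie in $F_\infty$. By linear disjointness $E \otimes_F \Phi$ is a field, and it is diagonal if and only if $E$ is. Hence $d(F) = d(\Phi)$.

Next let $E$ be a factor of $L \otimes \K_r$. If $E$ is diagonal then so are all factors of $E \otimes_{\K_r} \Phi$, and their degrees add up to $[E:\K_r]$.

Suppose that $E$ is not diagonal but some factor $E'$ of $E \otimes_{\K_r} \Phi$ is. We claim that $A = 0$ over $E'$. This is clear if $A = 0$ over $E$. Otherwise Lemma \ref{l:rigid} applies to $E$, with $\rho \neq 1$. Then $x_1^{\rho-1}$, and hence $x_1$, is a $p$-th power in $E'$, so $A = (x_1,y_2)$ vanishes there. Since $A \neq 0$ over $\Phi$, the degree $[E':\Phi]$ is divisible by $p$. Thus $E'$ contributes nothing, and $d(\K_r) = d(\Phi)$.
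\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:proof}

With the notation of \eqref{e:ab} put
$$ B_a = (v,1-a), \qquad B_b = (v,1-b). $$
Let $U$ be the variety attached to the system in five unknowns which consists of \eqref{e:square} and
\begin{equation}\label{e:ends}
(x_1,z) = B_a + B_b, \qquad (y_1,z) = B_a - B_b.
\end{equation}
Each right hand side is a single symbol, and so is represented by an algebra of degree $p$. Let $X$ be the compactification given by Proposition \ref{p:geometry}. Property 2 of Theorem \ref{t:main} follows from Theorem \ref{t:aux}.

We turn to property 1. Take $z = (1-a)(1-b)$. Together with the first solution in \eqref{e:solutions} this solves \eqref{e:ends} whenever $B_b = 0$. Together with the second it solves \eqref{e:ends} whenever $B_a = 0$. Hence $U$ has points over both fields
\begin{equation}\label{e:two-fields}
K\big(\sqrt[p]{1-a}\big) \qquad \text{and} \qquad K\big(\sqrt[p]{1-b}\big).
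\end{equation}
For every $w \in \Omega$ one of $a,b$ has positive value for the henselian valuation of Lemma \ref{l:small}. So one of the two fields embeds in $K_w$, and $U(K_w) \neq \emptyset$.

Finally we prove property 3. Every zero-cycle on the smooth variety $X$ is rationally equivalent to one supported on $U$. After extending scalars to $\K$, it is thus enough to show that $p$ divides $[L:\K]$ whenever $L/\K$ is a finite extension over which \eqref{e:square} and \eqref{e:ends} have a solution. We compute $d$ at the two end points.

Over $\K_{r_a}$ we have $B_b = 0$, because $b$ has positive value. We also have $B_a \neq 0$, because its residue $1-\bar a$ is not a $p$-th power in $\CC(\bar a)$. Let $E$ be a factor of $L \otimes \K_{r_a}$ of degree prime to $p$. Then $A$ and $B_a$ stay non-zero over $E$. With $\rho$ as in Lemma \ref{l:rigid} we get
$$ B_a = (y_1,z) = \rho\,(x_1,z) = \rho B_a. $$
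So $\rho = 1$ and $E$ is diagonal. It follows that
$$ d(\K_{r_a}) = [L:\K] \quad \text{in } \FF_p. $$

Over $\K_{r_b}$ we have instead $B_a = 0$ and $B_b \neq 0$. For a factor $E$ of degree prime to $p$ the same computation gives $\rho = -1$. Then $y_1/x_1$ has the class of $x_1^{-2}$, which is not a $p$-th power since $(x_1,y_2) = A \neq 0$. So $E$ is not diagonal, and
$$ d(\K_{r_b}) = 0. $$
Proposition \ref{p:constant} now shows that $p$ divides $[L:\K]$. This completes the proof of Theorem \ref{t:main}. \qed

\begin{rem}
As over number fields, the obstructions have to be taken on a proper model. The group $\Br K$ injects into $\prod_{w \in \Omega} \Br K_w$ (\cite{COP02}, \cite{CPS12}). So on $U$ itself, descent along the cover which extracts $p$-th roots of the five unknowns merely restates the original problem. This cover is ramified along $X \setminus U$.
\end{rem}

\section{Fano Hypersurfaces}\label{s:hypersurfaces}

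In this section we prove Theorem \ref{t:hyper}. With $a,b$ as in \eqref{e:ab} let
$$ B(x,y) = x^{p-1}y + xy^{p-1} + ax^p + by^p $$
and let $X \subseteq \PP^{p+1}_K$ be the hypersurface
\begin{equation}\label{e:hyper}
B(x,y) = v\left(z_0^p + az_1^p + \dots + a^{p-1}z_{p-1}^p\right).
\end{equation}
At a ray strictly between $r_a$ and $r_b$ the form $B$ reduces to the separable form $xy(x^{p-2}+y^{p-2})$. Hence $B$ is separable and $X$ is smooth. It is a Fano variety of dimension $p \geq 3$, so it is rationally connected, and it is $2$-split by the Lefschetz theorems. Property 2 follows from Theorem \ref{t:aux}.

\subsection{Local Points}

Equip $K_w$ with the valuation of Lemma \ref{l:small}, so that $ab$ has positive value. If $b$ has positive value then
$$ B(-b\xi,1) = b\left(1 - \xi + b^{p-2}\xi^{p-1} - ab^{p-1}\xi^p\right) $$
has a root $\xi$ by Hensel's lemma. Otherwise $a$ has positive value and the symmetric argument applies. Setting all $z_i = 0$ we obtain a point of $X(K_w)$.

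\subsection{Closed Points}

As in \S\ref{ss:proof}, it is enough to consider a solution of \eqref{e:hyper} with $B(x,y) \neq 0$ over a finite extension $L/\K$, and to show that $p$ divides $[L:\K]$.

Let $M/\K$ be a finite Galois extension which contains $L$, every root $\theta$ of $B(T,1)$, and the $p$-th roots of all the elements $x - \theta y$ and $y - x/\theta$. Choose a chain through $r_a$ and $r_b$ as in Lemma \ref{l:chain}. Consider the fields \eqref{e:zigzag} for all consecutive pairs of rays from $r_a$ to $r_b$. We call them \textbf{inner}, with the exception of $\K_{r_a}$ and $\K_{r_b}$.

Each inner field is the fraction field of a henselian local ring whose maximal ideal contains $a$ and $b$. For $\Phi$ and $\Phi'$ we use the valuation ring of rank two. By Hensel's lemma there are unique $\theta_1,\theta_2$ in the maximal ideal such that
$$ B = \ell_1\ell_2B_0, \qquad \ell_1 = x - \theta_1y, \qquad \ell_2 = y - \theta_2x, $$
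where $B_0$ reduces to $x^{p-2}+y^{p-2}$. By uniqueness these factorizations agree under the inclusions \eqref{e:zigzag}. For an inner field $\Psi$ we evaluate $\ell_1,\ell_2$ at our solution and put
$$ \gamma_\Psi = \Cor_{L \otimes \Psi/\Psi}\,(\ell_1/\ell_2,\,a) \in \Br \Psi. $$
This class is compatible with extension of $\Psi$.

\begin{lem}\label{l:evaluate}
Let $E$ be a finite extension of an iterated Laurent series field $\CC((s_1))((s_2))$, with its valuation of rank two. Suppose that $a,b$ have positive value and that $(x,y,z_i)$ solves \eqref{e:hyper} over $E$ with $B(x,y) \neq 0$. Then
$$ (\ell_1/\ell_2,\,a) = c(E)\,A, $$
where $c(E) = 1$ if $(x:y)$ reduces to $(0:1)$, $c(E) = -1$ if it reduces to $(1:0)$, and $c(E) = 0$ otherwise.
\end{lem}
\begin{proof}
All units of $E$ are $p$-th powers. If $a$ is a $p$-th power then both sides vanish. Otherwise the non-zero terms $a^iz_i^p$ have distinct values, so $B(x,y)$ is a $p$-th power times some $va^i$. Hence $(B(x,y),a) = A$. Scale $x,y$ so that they are integral and one of them is a unit. In the first case $\ell_2$ and $B_0$ are units, in the second $\ell_1$ and $B_0$ are units, and in the third $\ell_1$ and $\ell_2$ are units.
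\end{proof}

\begin{lem}\label{l:sigma}
There is $\sigma \in \FF_p$ such that $\gamma_\Psi = \sigma A$ for every inner field $\Psi$.
\end{lem}
\begin{proof}
Since $A \neq 0$ over all the fields \eqref{e:zigzag}, it is enough to show that $\gamma_\Psi$ is some multiple of $A$ when $\Psi$ is $F$ or an inner $\K_r$.

Every factor $E$ of $L \otimes F$ embeds in $F_\infty$, and both $\ell_1/\ell_2$ and $a$ have $p$-th roots there. So their symbol is inflated from $\Gal(F_\infty/E)$, and $\gamma_F$ is inflated from $\Gal(F_\infty/F)$. The group $H^2(\widehat{\ZZ}^2,\ZZ/p)$ is cyclic, and a generator inflates to $(s,s') = \pm A$.

Now let $\Psi = \K_r = \CC(s')((s))$. The class $\gamma_\Psi$ is determined by its residue in $\CC(s')^*/\CC(s')^{*p}$. For $\mu \in \CC^*$ the class $A$ vanishes over $\CC((s'-\mu))((s))$, and hence so does $\gamma_\Psi$, by Lemma \ref{l:evaluate}. So the order of the residue at every $\mu \in \CC^*$ is divisible by $p$. The residue is therefore the class of a power of $s'$, as required.
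\end{proof}

We compute $\sigma$ at $r_a$. Let $\Phi$ be the inner field containing $\K_{r_a}$; it corresponds to the place $\bar a = 0$ of the residue field $\CC(\bar a)$. By Lemma \ref{l:evaluate},
$$ \sigma = \sum_{E'} [E':\Phi]\,c(E'), $$
where $E'$ runs over the factors of $L \otimes \Phi$.

Fix a factor $E$ of $L \otimes \K_{r_a}$. Let $e$ be its ramification index and let $C$ be the smooth projective curve whose function field is its residue field. The factors $E'$ above $E$ correspond to the zeros $Q$ of $\bar a$ on $C$, and $[E':\Phi] = e\ord_Q(\bar a)$. We claim that
\begin{equation}\label{e:claim}
\sum_{E' \mid E} [E':\Phi]\,c(E') = [E:\K_{r_a}] \quad \text{in } \FF_p.
\end{equation}
If all the degrees $[E':\Phi]$ are divisible by $p$, both sides vanish. Otherwise $e$ and some $\ord_Q(\bar a)$ are prime to $p$. Then the form $\sum \bar a^iz_i^p$ is anisotropic over $\CC(C)$, and so the right hand side of \eqref{e:hyper} has value prime to $p$ in $E$. It follows that the reduction $(\bar x:\bar y) \in \PP^1(\CC(C))$ is a root of
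$$ \ovl{B} = x\left(\bar a x^{p-1} + x^{p-2}y + y^{p-1}\right). $$
If $\bar x = 0$ then every $c(E')$ equals $1$ and \eqref{e:claim} holds. If not, the function $\lambda = \bar y/\bar x$ satisfies $\bar a = -\lambda - \lambda^{p-1}$. At a zero $Q$ of $\lambda$ we have $c(E') = -1$ and $\ord_Q(\bar a) = \ord_Q(\lambda)$. At the other zeros of $\bar a$ we have $c(E') = 0$. The left hand side of \eqref{e:claim} is therefore
$$ -e\deg\lambda = e(p-1)\deg\lambda = e\deg\bar a = [E:\K_{r_a}] \quad \text{in } \FF_p. $$
This proves the claim. Summing over $E$ gives $\sigma = [L:\K]$.

At $r_b$ we write $a = t^p/b$ and absorb the powers of $t$ into the $z_i$. The right hand side of \eqref{e:hyper} becomes $v\sum b^{-i}z_i^p$. The same argument now applies with $a,x$ and $b,y$ exchanged. This exchange reverses the sign of $c$, so $\sigma = -[L:\K]$.

Hence $2[L:\K] = 0$ in $\FF_p$, which proves property 3. The cubic in the statement of Theorem \ref{t:hyper} is the case $p = 3$, $t = v$ of \eqref{e:hyper}. \qed

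\section{Applications}\label{s:applications}

\begin{thm}\label{t:wa}
Over every geometric global field $K$ there is a homogeneous space of a connected linear group, with geometric stabilizer $(\ZZ/p)^4$, and a smooth projective compactification $X$ of it with the following properties. The set $X(K)$ is non-empty, property 2 of Theorem \ref{t:main} holds, and there are $w_1,w_2 \in \Omega_0$ such that $X(K)$ is not dense in $X(K_{w_1}) \times X(K_{w_2})$.
\end{thm}
\begin{proof}
In the ring $\mathcal{O}$ of Lemma \ref{l:coordinates} replace $v$ by $u+v$, and keep the names $u,v$. Now neither parameter divides $t$, so the valuations $w_1,w_2$ which they define lie in $\Omega_0$. Moreover $K_{w_1} \subseteq \K_{(1,0)}$ and $K_{w_2} \subseteq \K_{(0,1)}$.

Let $U$ be attached to the system \eqref{e:square} alone, and let $X$ be given by Proposition \ref{p:geometry}. Theorem \ref{t:aux} applies to $X$. The solutions \eqref{e:solutions} lift to points $P_1,P_2 \in U(K)$.

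Suppose that a rational point is very close to $P_1$ at $w_1$ and to $P_2$ at $w_2$. It lies in $U$, and so gives a solution of \eqref{e:square} over $L = \K$. Since the $p$-th powers form an open subgroup, both $y_i/x_i$ are $p$-th powers in $K_{w_1}$, while $y_1/x_1$ has the class of $v^{-2}$ in $K_{w_2}$. Then $d(\K_{(1,0)}) = 1$ and $d(\K_{(0,1)}) = 0$, contrary to Proposition \ref{p:constant}.
\end{proof}

We end by comparing Theorem \ref{t:main} with \cite{GL26}, where the obstruction is taken on the homogeneous space itself. Let $U(\A)$ be the set of adelic points with respect to $\Omega_0$. For a variety $Y$ let $\mathcal{B}(Y)$ be the group of algebraic Brauer classes which become constant over $K_w$ for every $w \in \Omega_0$. Let $U(\A)^{qt,\mathcal{B}}$ be the set of adelic points which lift, to every torsor $Y \to U$ under a quasi-trivial torus, as adelic points orthogonal to $\mathcal{B}(Y)$.

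For finite stabilizers, \cite[Theorem A]{GL26} states that $U(\A)^{qt,\mathcal{B}} \neq \emptyset$ implies $U(K) \neq \emptyset$ under two hypotheses: the semisimple part of the group is simply connected, and the stabilizer is abelian.

\begin{thm}\label{t:sharp}
The homogeneous space $U$ of Theorem \ref{t:main} satisfies
$$ \emptyset = U(K) \subseteq U(\A)^{qt,\mathcal{B}} = U(\A) \neq \emptyset. $$
Consequently neither of the two hypotheses can be removed, over any geometric global field.
\end{thm}
\begin{proof}
The local points found in \S\ref{ss:proof} come from two fixed points over the fields \eqref{e:two-fields}. They are therefore integral at almost all places, and $U(\A) \neq \emptyset$.

By Proposition \ref{p:geometry} and Hilbert's Theorem 90 we have $\Pic U_E = 0$ for every finite extension $E/K$. So every torsor under a quasi-trivial torus $T$ is of the form $Y = U \times T$. Then $\Pic \ovl{Y} = 0$, and as a Galois module
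$$ \ovl{K}[Y]^* = \ovl{K}^* \times \ZZ^5 \times \widehat{T}. $$
Hence the algebraic Brauer group of $Y$ is $\Br K \oplus H^2(K,\ZZ^5 \oplus \widehat{T})$, and the same description holds over each $K_w$. For a class in $\mathcal{B}(Y)$ the second component vanishes at every $w \in \Omega_0$. Its values at local points are thus those of a constant class, and their invariants add up to zero by reciprocity. So every adelic point survives.

For the last assertion, view $U$ first as a homogeneous space of $G$, with abelian stabilizer, and then as a homogeneous space of $\wtl{G}$, whose semisimple part is simply connected.
\end{proof}

\end{document}
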